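\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}
\newcommand{\ma}{\mathfrak a}\newcommand{\mb}{\mathfrak b}
\newcommand{\mc}{\mathfrak c}\newcommand{\md}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}\newcommand{\mq}{\mathfrak q}
\newcommand{\mg}{\mathfrak g}\newcommand{\ml}{\mathfrak l}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\diag}{diag}

\title[The mixed commutator formula]{The mixed commutator formula\\ in Chevalley groups and isotropic groups\\ over arbitrary commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

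\begin{document}

\begin{abstract}
We determine exactly when
\[ [E(R,\ma),C(R,\mb)]=[E(R,\ma),E(R,\mb)] \]
in a reductive group with irreducible root system and isotropic rank at least $2$ over a commutative ring $R$. Outside type $C_l$ the formula always holds. In type $C_l$ we give a necessary and sufficient condition, which fails for some ideals already in $\Sp_{2l}(\mathbb Z)$. For principal congruence subgroups of simply connected groups there are no exceptions. We also show that the formula for admissible pairs, proposed by Hazrat, Vavilov and Zhang, is true in types $F_4,G_2$ and false in types $B_l,C_l$. The main tool is a local-global principle for mixed commutator subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Localisation, as developed by Quillen \cite{Qu}, Suslin \cite{Su} and Bak \cite{Bak}, is the usual way to carry results on reductive groups from local rings to all commutative rings. A good test of the method is the {\bf mixed commutator formula}
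\begin{equation}\label{F}
[E(R,\ma),C(R,\mb)]=[E(R,\ma),E(R,\mb)]
\end{equation}
for the relative elementary subgroup and the full congruence subgroup attached to two ideals $\ma,\mb$ of a ring $R$.

Hazrat, Vavilov and Zhang \cite[Theorem~1]{HVZ}, and earlier in essence You \cite{You}, proved \eqref{F} for Chevalley groups of rank $\ge2$ under two assumptions. In types $C_2,G_2$ the ring must have no residue field $\mathbb F_2$. In type $C_l$ every $c\in R$ must lie in $c^2R+2cR$. Both assumptions exclude $\mathbb Z$, and both are retained in the later work \cite{VZ}. The closest results beyond this are the following.

\smallskip
$\bullet$ For simply connected Chevalley groups over any ring, Stepanov \cite{Ste} proved $[E(R,\ma),G(R,\mb)]\le E(R,\ma\mb)\,[E(R,\ma),E(R,\mb)]$, where $G(R,\mb)$ is the principal congruence subgroup. In general the extra factor is not contained in the commutator.

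$\bullet$ Principal congruence subgroups of $\Sp_{2l}$, $l\ge3$, are covered by the unitary formula of \cite{HVZu}.

$\bullet$ For admissible pairs, the case where one of the two levels is $R$ is treated in \cite{HPV}. The general case is \cite[Problem~2]{HVZ}.

$\bullet$ For isotropic reductive groups, Stavrova and Stepanov \cite{SS} treated the case $\ma=R$ with invertible structure constants. The extension of \eqref{F} to these groups is part of \cite[Problem~10]{HVZ}.

\smallskip
Here we decide when \eqref{F} holds, with no assumptions on the ring. Throughout, $R$ is a commutative ring and $G$ is a reductive group scheme over $R$ whose geometric fibres have the same irreducible root system $\Phi$. We assume that $G$ has a parabolic subgroup $P$, proper in every fibre, and that the derived group of $G$ contains $\mathbb G_m^2$ over each local ring $R_\mm$. Every Chevalley group of rank $\ge2$ is of this kind. We regard $B_2$ as $C_2$.

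Let $\ma_2$ be the ideal generated by all $2a$ and $a^2$, $a\in\ma$, and put
\[ \ma\circ\mb=\ma_2\mb+\ma\mb_2 . \]
In type $C_l$ an element of $C(R,\mb)$ is represented by a symplectic similitude congruent to $1$ modulo $\mb$, and so has a {\it multiplier\/} $\mu\in1+\mb$. The precise definition is in \S~3.

\begin{The}\label{T1}
Let $\ma,\mb$ be ideals of $R$.

{\rm(a)} If $\Phi\ne C_l$, then \eqref{F} holds.

{\rm(b)} If $\Phi=C_l$, $l\ge2$, then \eqref{F} holds if and only if $(\mu-1)\ma\subseteq\ma\circ\mb$ for all multipliers $\mu$ of elements of $C(R,\mb)$.

{\rm(c)} If $G$ is simply connected, of any type, then
\[ [E(R,\ma),G(R,\mb)]=[E(R,\ma),E(R,\mb)]. \]
\end{The}

The assumption $c\in c^2R+2cR$ gives $\ma\circ\mb=\ma\mb$, so Theorem~\ref{T1} contains \cite[Theorem~1]{HVZ}. Part (c) removes the extra factor from Stepanov's inclusion. For split symplectic groups we also compute the left hand side of \eqref{F} when the formula fails.

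\begin{The}\label{T2}
Let $G$ be a Chevalley group of type $C_l$, $l\ge2$. Let $\mb^*$ be the ideal generated by all $\mu^2-\mu$, where $\mu$ is a multiplier of an element of $C(R,\mb)$. Then
\[ [E(R,\ma),C(R,\mb)]=[E(R,\ma),E(R,\mb)]\cdot E(R,\ma\mb^*). \]
\end{The}

Next, let $G$ be a Chevalley group with two root lengths and let $\tau$ be an admissible pair. As in \cite[Lemma~9]{HVZ}, put
\[ C(R,\tau)=\{g\in G(R)\mid [g,E(R)]\le E(R,\tau)\}. \]
Let $\widehat E(R,\tau)$ consist of the $g\in G(R)$ that lie in $E(R_\mm,\tau)$ for every maximal ideal $\mm$. If $G$ is simply connected and $\tau=(\mb,\mb)$, this is $G(R,\mb)$. The following theorem answers \cite[Problem~2]{HVZ}.

\begin{The}\label{T3}
Let $\sigma,\tau$ be admissible pairs.

{\rm(a)} In all types, $[E(R,\sigma),\widehat E(R,\tau)]=[E(R,\sigma),E(R,\tau)]$.

{\rm(b)} If $\Phi=F_4$ or $G_2$, then $[E(R,\sigma),C(R,\tau)]=[E(R,\sigma),E(R,\tau)]$.

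{\rm(c)} For each Chevalley group scheme of type $B_l$ or $C_l$, the equality in {\rm(b)} fails for some $R,\sigma,\tau$.
\end{The}

All three theorems rest on Theorem~\ref{T4}, a local-global principle for mixed commutator subgroups. Its proof uses no invertibility of structure constants. For relative elementary subgroups of Chevalley groups such a principle is due to Apte and Stepanov \cite{AS}. Several other ingredients have known sources. The partially relativised groups of \S~5 follow \cite{HVZ}. Lemma~\ref{elim} is a form of \cite[Lemmas~11 and~12]{PS}, and our use of an idempotent ideal is close to Voronetsky's colocalisation \cite{Vo}. The approximation in \S~4 is in the spirit of \cite{Bak}. The key new step is Lemma~\ref{transfer}, which replaces the case analysis of \cite[\S~8]{HVZ} by one short argument.

In \S\S~2--3 we fix notation, and in \S~4 we study local rings. The conjugation and commutator calculus occupy \S\S~5--6, and \S~7 contains the local-global principle. Theorems~\ref{T1} and~\ref{T2} are proved in \S~8, and Theorem~\ref{T3} in \S~9. In \S~10 we list what remains open.

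\section{Isotropic groups}

We write ${}^gx=gxg^{-1}$ and $[g,x]={}^gx\cdot x^{-1}$, also when $g$ is an automorphism.

\begin{Lem}\label{grp}
Let $F,H,N$ be normal subgroups of a group $E$ with $[F,H]\le N$. Let $g$ be an automorphism of $E$ with $[g,E]\le H$. Then $\{x\in F\mid[g,x]\in N\}$ is a normal subgroup of $E$.
\end{Lem}
\begin{proof}
This is the set where two homomorphisms $F\to E/N$ agree. If $x$ belongs to it and $e\in E$, then ${}^g({}^ex)={}^{[g,e]e}({}^gx)\equiv{}^{[g,e]}({}^ex)\equiv{}^ex$ modulo $N$.
\end{proof}

Let $U_{P^\pm}$ be the unipotent radicals of $P$ and of an opposite parabolic subgroup. As pointed schemes they are vector bundles \cite[XXVI, 2.5]{SGA}. For an $R$-algebra $R'$, the group $E(R')$ is generated by $U_{P^\pm}(R')$. We use three known facts.

\smallskip
(E1) $E(R')$ does not depend on the choice of a fibrewise proper parabolic subgroup of $G_{R'}$ \cite[Theorem~1]{PS}.

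(E2) If $\Phi\ne C_2,G_2$, then $E(R')$ is perfect \cite[Theorem~1]{LS}.

(E3) The centraliser of $E(R')$ in $G(R')$ is the group of points of the scheme centre of $G$ \cite[Theorem~1]{KS}.

\smallskip
All elementary subgroups of $G$ are images of those of the simply connected cover of its derived group. So {\it from now on $G$ is simply connected}, unless stated otherwise, and the adjoint group $G_\ad$ acts on it by automorphisms.

Let $A$ be a local $R$-algebra with maximal ideal $\mm$. Choose a maximal split torus $S$ of $G_A$ in the common Levi subgroup of $P^\pm$. Let $L$ and $L_\ad$ be its centralisers in $G$ and $G_\ad$. The weights of $S$ give $\mg=\operatorname{Lie}G=\ml\oplus\bigoplus_{\al\in\Psi}\mg_\al$. Here $\Psi$ is an irreducible root system of rank $\ge2$, possibly non-reduced. Let $U^\pm$ be the unipotent radicals of two opposite minimal parabolic subgroups with Levi subgroup $L$. The following facts can be found in \cite[XXVI, \S\S~4, 5, 7]{SGA}, \cite{PS} and \cite[\S~2]{Sta}.

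\smallskip
(L1) There are $S$-equivariant embeddings $x_\al\colon\mg_\al\to G$, tangent to the inclusions, such that $U_\al=x_\al(\mg_\al)x_{2\al}(\mg_{2\al})$ is a subgroup normalised by $L_\ad$. The rule
\[ t\cdot\big(x_\al(v)x_{2\al}(v')\big)=x_\al(tv)x_{2\al}(t^2v') \]
defines an endomorphism of $U_\al$ commuting with $L_\ad$. For linearly independent $\al,\be$ and $u\in U_\al$, $y\in U_\be$, one has
\begin{equation}\label{Ch}
[s\cdot u,t\cdot y]=\prod_{i,j\ge1}x_{i\al+j\be}\big(s^it^jc_{ij}(u,y)\big)
\end{equation}
with polynomial maps $c_{ij}$. The roots $\al$ with $U_\al\le U_{P^\pm}$ are those outside a proper subspace $W_P$ of $\mathbb Q\Psi$.

(L2) $G_\ad(A)=U^+(A)U^-(A)U^+(A)L_\ad(A)$. For an ideal $\mq\subseteq\mm$, the principal congruence subgroup decomposes uniquely as $G(A,\mq)=U^-(\mq)L(A,\mq)U^+(\mq)$, and likewise for $G_\ad$.

(L3) For an indivisible root $\de$, the reflection $s_\de$ has a representative in $U_{-\de}(A)U_\de(A)U_{-\de}(A)$.

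\smallskip
For Chevalley groups we take for $P$, $S$ and $x_\al$ the standard Borel subgroup, torus and root elements.

\begin{Lem}\label{weyl}
Let $\al,\de\in\Psi$ be linearly independent, with $\de$ indivisible, $(\al,\de)>0$ and $\al+\de\notin\Psi$. Write $\ga=s_\de\al=\al-k\de$. Then there is $u\in U_\de(A)$ such that $\theta(v)=c_{k1}(u,x_\ga(v))$ is a linear isomorphism $\mg_\ga\to\mg_\al$. For Chevalley groups one can take $\theta=\pm1$.
\end{Lem}
\begin{proof}
Let $n=u_1uu_2$ be as in (L3). By \eqref{Ch} with $t^2=0$, the vector $\theta(v)$ is the $\al$-component of $\Ad(u)v$. No $\ga-i\de=s_\de(\al+i\de)$ with $i\ge1$ is a root, so $u_2$ fixes $v$. Hence $\Ad(u)v=\Ad(u_1^{-1}n)v$, and its $\al$-component is $\Ad(n)v$. For Chevalley groups take $u=x_\de(1)$.
\end{proof}

\section{Relative subgroups}

For an ideal $\mq$ of $R'$, the group $E(R',\mq)$ is the normal closure of $U_{P^\pm}(\mq)$ in $E(R')$. It is the image, under $(r,q)\mapsto r+q$, of the kernel of the split surjection $E(R'\ltimes\mq)\to E(R')$. By (E1) it is independent of $P$ and stable under $G_\ad(R')$. In particular, over an $A$-algebra it is the normal closure of the $U_\al(\mq)$.

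The group $C(R,\mb)$ is the preimage of the centre of $G(R/\mb)$. By (E3) it is the preimage of $G_\ad(R,\mb)$, whether or not $G$ is simply connected.

If $\Phi=C_l$, then $G=\Sp(\mathcal A,*)$ and $G_\ad=\operatorname{Aut}(\mathcal A,*)$ for an Azumaya algebra $\mathcal A$ with symplectic involution. Let $g\in G_\ad(R,\mb)$. The elements $m\in\mathcal A$ with $g(x)m=mx$ for all $x$ form an invertible module, compatible with base change. So one of them is congruent to $1$ modulo $\mb$. Locally it is a scalar multiple of a similitude, whence $\mu=m^*m$ lies in $1+\mb$. Any such $\mu$ is called a {\it multiplier\/} of $g$, and of the elements of $C(R,\mb)$ above $g$. Every element of $G(R,\mb)$ has multiplier $1$.

Now let $G$ be a Chevalley group with two root lengths. Put $p=3$ for $G_2$ and $p=2$ otherwise. An {\it admissible pair\/} $\sigma=(\ma,\mc)$ consists of ideals $\mc\subseteq\ma$ such that $\mc$ contains the ideal generated by all $pa$ and $a^p$, $a\in\ma$. For $\Phi=C_l$, the set $\mc$ need only be an additive subgroup stable under multiplication by squares. The elements of level $\sigma$ are $x_\al(\ma)$ for short $\al$ and $x_\al(\mc)$ for long $\al$. Their normal closure is $E(R,\sigma)$.

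A {\it level\/} will mean an ideal or, for Chevalley groups, an admissible pair. The level generated by $\sigma$ in an algebra $R'$ is again denoted by $\sigma$, and $U_\al(R',\sigma)$ is the group of elements of that level in $U_\al(R')$. If $u$ or $y$ has level $\sigma$, then so do all factors of \eqref{Ch} with $s=t=1$. This is clear for ideals, and for pairs it is read off from the Chevalley commutator formula.

\section{Levels of mixed commutators}

In this section $A$ is local, with residue field $\kappa$. For an ideal $\mq\subseteq\mm$ put $L^E(\mq)=L(A)\cap E(A,\mq)$.

\begin{Lem}\label{dense}
The reduction map $L^E(\mq)\to L(A/\mm\mq,\mq/\mm\mq)=\ml_\kappa\otimes\mq/\mm\mq$ is surjective.
\end{Lem}
\begin{proof}
Let $V\subseteq\mg_\kappa$ be the span of the $E(\kappa)$-conjugates of $\operatorname{Lie}U_{P^\pm}$. The image of $E(A,\mq)$ contains $V\otimes\mq/\mm\mq$. By (L2) it suffices to show that $V=\mg_\kappa$. Since $G$ is simply connected, $\mg_{\bar\kappa}$ is spanned by the root vectors $e_\be$, $\be\in\Phi$, and the brackets $[e_\be,e_{-\be}]$.

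If $\kappa$ is infinite, $E(\kappa)$ is Zariski dense, so $V_{\bar\kappa}$ is a $G$-submodule. It contains the root vectors of the highest root and of the highest short root. Hence it contains all root vectors and their brackets.

Let $\kappa$ be finite. The space $V$ equals $E(\kappa[\e],(\e))$, where $\e^2=0$, so it is independent of $P$. By Lang's theorem we may take for $P$ a Borel subgroup of $G_\kappa$. Then $V$ contains all relative root spaces of $G_\kappa$. For $v,v'$ in opposite root spaces, $\Ad(x_\al(v))v'\equiv[v,v']$ modulo root spaces. Thus $V$ contains all such brackets, and again $V=\mg_\kappa$.
\end{proof}

\begin{Lem}\label{closed}
Let $A$ be a localisation of a finitely generated ring. If a subgroup $M\le U_\al(A)$ is stable under $u\mapsto t\cdot u$ for all $t\in A$, then $M=\bigcap_nM\,U_\al(\mm^n)$.
\end{Lem}
\begin{proof}
The image $\overline M$ of $M$ in $U_\al(A)/U_{2\al}(A)=\mg_\al$ is an $A$-submodule. The group $M_2=M\cap U_{2\al}(A)\subseteq\mg_{2\al}$ is a module over the subring $A_0$ generated by squares. The square-free monomials in the generators span $A$ over $A_0$, so $A_0$ is local and Noetherian by the Eakin--Nagata theorem. By Krull's theorem, $\overline M$ and $M_2$ are $\mm$-adically closed.

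Let $u$ lie in the intersection. Since $\overline M$ is closed, we may assume $u\in U_{2\al}(A)$. Write $u=m_nu_n$ with $m_n\in M$ and $u_n\in U_\al(\mm^n)$. By the Artin--Rees lemma, the image of $m_n$ lies in $\mm^{n-c}\overline M$, with $c$ independent of $n$. So $m_n$ has the same image as a product of elements $t\cdot m$ with $t\in\mm^{n-c}$, $m\in M$. This product lies in $M\cap U_\al(\mm^{n-c})$. Therefore $u\in M_2\,U_{2\al}(\mm^{n-c})$ for all large $n$, and $u\in M_2$.
\end{proof}

\begin{Lem}\label{levi}
Let $\md\subseteq\mb\subseteq\mm$ be ideals, and put $M_\al=[L^E(\mb),U_\al(A)]$.

{\rm(a)} If the reduction of $h\in L_\ad(A,\mb)$ modulo $\md$ comes from $L(A/\md,\mb/\md)$, then $[h,U_\al(A)]\le M_\al U_\al(\md)$.

{\rm(b)} If $\Phi\ne C_l$, then $M_\al=U_\al(\mb)$.
\end{Lem}
\begin{proof}
The groups $G,P,S$ and any given elements descend to a local subring of $A$ that is a localisation of a finitely generated ring. Intersecting the ideals with this subring, we may assume that Lemma~\ref{closed} applies. Note that $M_\al$ and $M_\al U_\al(\md)$ are stable under $u\mapsto t\cdot u$.

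(a) Applying Lemma~\ref{dense} successively to $\mb,\mm\mb,\mm^2\mb,\dots$, we obtain for each $n$ an element $e\in L^E(\mb)$ that is congruent to $h$ in $L_\ad$ modulo $\md+\mm^n$. Then $[h,u]\in[e,u]\,U_\al(\md)U_\al(\mm^n)$ for $u\in U_\al(A)$. Now use Lemma~\ref{closed}.

(b) As $\Phi\ne C_l$, every root of $\Phi$ takes the value $1$ on some coroot. Extending scalars to $\bar\kappa$, we see that $[\ml_\kappa,\mg_{\be,\kappa}]=\mg_{\be,\kappa}$ for all $\be\in\Psi$. Let $\mq=\mm^n\mb$, so that
\[ U_\al(\mq)/U_\al(\mm\mq)=(\mg_\al\oplus\mg_{2\al})_\kappa\otimes\mq/\mm\mq. \]
Let $\be\in\{\al,2\al\}$, and let $e\in L^E(\mq)$ have class $\xi\otimes q$. The class of $[e,x_\be(v)]$ is $[\xi,v]\otimes q$, up to a term of weight $2\be$. So Lemma~\ref{dense} gives $U_\al(\mq)\le M_\al U_\al(\mm\mq)$. Iterate and use Lemma~\ref{closed}. The opposite inclusion is clear.
\end{proof}

For the rest of the section, $A'$ is an $A$-algebra, $\ma$ is an ideal of $A'$, and $N'=[E(A',\ma),E(A',\mb A')]$.

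\begin{Lem}\label{loc}
Let $\md\subseteq\mb\subseteq\mm$ and $g\in G_\ad(A,\mb)$.

{\rm(a)} If the reduction of $g$ modulo $\md$ comes from $G(A/\md,\mb/\md)$, then $[g,E(A',\ma)]\le N'E(A',\ma\md)$.

{\rm(b)} If $\Phi\ne C_l$, then $[g,E(A',\ma)]\le N'$.
\end{Lem}
\begin{proof}
By (L2) we may replace $g$ by its component $h\in L_\ad(A,\mb)$. In case (a) this component satisfies the hypothesis of Lemma~\ref{levi}(a). We have $[h,U_\al(A')]\le U_\al(\mb A')$, so $[h,E(A')]\le E(A',\mb A')$.

The elements $a\cdot u$ with $a\in\ma$, $u\in U_\al(A)$, $\al\in\Psi$, generate $E(A',\ma)$ as a normal subgroup. By Lemma~\ref{grp} it suffices to consider $[h,a\cdot u]=a\cdot[h,u]$. Now $a\cdot M_\al\le N'$, because $a\cdot[e,u]=[e,a\cdot u]$, and $a\cdot U_\al(\md)\le U_\al(\ma\md)$. Both assertions follow from Lemma~\ref{levi}.
\end{proof}

\begin{Lem}\label{symp}
If $\Phi=C_l$ and $\mb\subseteq\mm$, then $E(A',\ma\circ\mb A')\le N'$.
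\end{Lem}
\begin{proof}
Here $\Psi$ is of type $C_r$ or $BC_r$. Its roots are $\pm e_i\pm e_j$, $\pm2e_i$ and possibly $\pm e_i$. By (L3) it suffices to treat one root of each length. Let $a\in\ma$, $b\in\mb$, $b'\in\mb A'$, and let $h\in S(A)$ be the value of the coroot $(2e_1)^\vee$ at $1+b$. By Lemma~\ref{loc}(a) with $\md=0$, we have $[h,E(A',\ma)]\le N'$.

First, $[h,x_{e_1+e_2}(av)]=x_{e_1+e_2}(abv)$, so $U_{e_1+e_2}(\ma\mb)\le N'$. Next, Lemma~\ref{weyl} provides $u\in U_{e_1-e_2}(A)$ with
\[ [s\cdot u,x_{2e_2}(tv)]=x_{e_1+e_2}(st\,v')\,x_{2e_1}(s^2t\,\theta(v)), \]
where $\theta$ is bijective. Taking $(s,t)=(a,b')$ and $(b,a)$, we find that $N'$ contains $x_{2e_1}(a^2b'v)$ and $x_{2e_1}(ab^2v)$ for all $v\in\mg_{2e_1}$. It also contains $[h,x_{2e_1}(av)]=x_{2e_1}((2b+b^2)av)$. The elements $a^2b'$, $ab^2$, $2ab$ generate $\ma\circ\mb A'$ additively, so the long roots are settled.

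Finally, $[h,x_{e_1}(av)]=x_{e_1}(abv)\,x_{2e_1}(a^2v')$ with $v'\in\mb\mg_{2e_1}$. Hence $x_{e_1}(abv)\in N'$, which settles $e_1$.
\end{proof}

It remains to consider $\mb=A$. In a Chevalley group of type $C_l$, comparing $[x_{2e_2}(a),x_{e_1-e_2}(c)]$ with $[x_{2e_2}(ac),x_{e_1-e_2}(1)]$ gives
\begin{equation}\label{cc}
x_{2e_1}\big((c^2-c)a\big)\in[E(A',\ma),E(A')]\qquad(a\in\ma,\ c\in A').
\end{equation}

\begin{Lem}\label{abs}
If $g\in G_\ad(A)$, then $[g,E(A',\ma)]\le[E(A',\ma),E(A')]$.
\end{Lem}
\begin{proof}
Let $\Phi\ne C_2,G_2$. By (E2) the group $E(A'\ltimes\ma)=H\rtimes E(A')$ is perfect, whence $H=[H,E(A'\ltimes\ma)]$. So the right hand side equals $E(A',\ma)$, which is stable under $g$.

In the remaining types $G_A$ is split. For $G_2$ one has $G_\ad(A)=E(A)$. For $C_2$, by (L2) we may assume $g=\diag(\mu,\mu,1,1)$ with $\mu\in A^*$. This element fixes $x_{e_1-e_2}(a)$, and $[g,x_{2e_1}(a)]=x_{2e_1}((\mu^2-\mu)\mu^{-1}a)$. Apply \eqref{cc} and Lemma~\ref{grp}.
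\end{proof}

\section{Relative conjugation calculus}

In this section and the next, $K$ is an algebra over the local ring $A$, and $\sigma,\tau$ are levels in $K$. Put
\[ B=\bigcup_{n\ge1}K[X^{1/n}], \]
and let $I$ be the kernel of the map $B\to K$, $X\mapsto0$. Every power of $X$ is a square in $B$, so the level generated by $\sigma$ in $B$ is described coefficientwise. Let $\sigma_+$ be its intersection with $I$.

Let $E_+$ be the group generated by all $U_\al(I)$, and let $E_+(\sigma)$ be the normal closure in $E_+$ of all $U_\al(\sigma_+)$. Note that $U_\al(\sigma_+)$ is generated by $U_{2\al}(\sigma_+)$ and the elements $x_\al(X^qv)$, where $q\in\mathbb Q_{>0}$ and $x_\al(v)\in U_\al(K,\sigma)$.

\begin{Lem}\label{elim}
Let $W$ be a proper subspace of $\mathbb Q\Psi$. Then $E_+$ is generated by the $U_\ga(I)$ with $\ga\notin W$, and $E_+(\sigma)$ is the normal closure in $E_+$ of the $U_\ga(\sigma_+)$ with $\ga\notin W$.
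\end{Lem}
\begin{proof}
Let $\al\in\Psi\cap W$. Since $\Psi$ is irreducible, the roots outside $W$ span $\mathbb Q\Psi$. Choose an indivisible root $\de\notin W$ with $(\al,\de)>0$. Then $\al+\de\notin\Psi$, unless $\Psi=G_2$. In that case we ensure it by taking $\de$ at angle $\pi/6$ to $\al$.

Take $\ga=\al-k\de\notin W$, $u$ and $\theta$ from Lemma~\ref{weyl}. Let $\eta=X^{q/(k+1)}$ and $x_\ga(v)\in U_\ga(K,\sigma)$, and expand $[\eta\cdot u,x_\ga(\eta v)]$ by \eqref{Ch}. All factors have level $\sigma_+$. The root $i\de+j\ga=(i-jk)\de+j\al$ lies in $W$ only if it equals $\al$ or $2\al$. The factor at $\al$ is $x_\al(X^q\theta(v))$.

Thus this element is a product of the commutator, of elements of level $\sigma_+$ with roots outside $W$, and of an element of $U_{2\al}(\sigma_+)$. Treating $2\al$ before $\al$, we obtain the second assertion. For $\sigma=K$ the same argument gives the first.
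\end{proof}

\begin{Lem}\label{conj}
The groups $E_+$ and $E_+(\sigma)$ are normal in $E(B)$, and $[E(K,\sigma),E_+]\le E_+(\sigma)$.
\end{Lem}
\begin{proof}
Fix $\be\in\Psi$ and apply Lemma~\ref{elim} with $W=\mathbb Q\be$. By \eqref{Ch}, the group $U_\be(B)$ normalises $E_+$ and $E_+(\sigma)$, and $U_\be(K,\sigma)$ acts trivially on $E_+/E_+(\sigma)$. The kernel of the action of $E(K)$ on this quotient is normal, so it contains $E(K,\sigma)$.
\end{proof}

\section{Relative commutator calculus}

Put $N_+=[E_+(\sigma),E_+(\tau)]$. This is a normal subgroup of $E(B)$. The next lemma moves powers of $X$ from one argument of a commutator to the other.

\begin{Lem}\label{transfer}
Let $\ga,\be$ be linearly independent, $u\in U_\ga(K,\sigma)$ and $y\in U_\be(K,\tau)$. Then $[X^q\cdot u,y]\in N_+$ for all $q\in\mathbb Q_{>0}$.
\end{Lem}
\begin{proof}
Let $\Gamma$ be the group of $K[X^{\pm1}]$-points of the unipotent subgroup with roots $i\ga+j\be$, $i,j\ge1$. Let $\varphi$ and $\psi$ multiply the coordinate at $i\ga+j\be$ by $X^i$ and $X^j$ respectively. These are commuting automorphisms of $\Gamma$, since they are induced by points of $S$ over $\bigcup_nK[X^{\pm1/n}]$. For $z=[u,y]$, formula \eqref{Ch} gives $\varphi^i\psi^jz=[X^i\cdot u,X^j\cdot y]$. Put
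\[ M=\langle\varphi^i\psi^jz\mid i\in\mathbb Z,\ j\ge1\rangle . \]
Then $\varphi M=M$ and $\psi M\le M$.

Ordering the roots by $i+j$ gives a finite normal series of $\Gamma$, stable under $\varphi^{\pm1}$ and $\psi^{\pm1}$. On the factor with root $i\ga+j\be$ one has $\psi^i=\varphi^j$. Hence $\psi$ is surjective on each factor of the induced series of $M$, and so $\psi M=M$. As $\psi z\in M$, we get $z\in M$.

Write $z$ as a word in the generators of $M$ and apply a large power $\varphi^n$. Then $[X^n\cdot u,y]$ is a word in commutators $[X^i\cdot u,X^j\cdot y]$ with $i,j\ge1$, and so lies in $N_+$. Finally, apply the automorphism $X\mapsto X^{q/n}$ of $B$, which preserves $N_+$.
\end{proof}

\begin{Lem}\label{kernel}
An element of $[E(B,\sigma),E(B,\tau)]$ that becomes trivial at $X=0$ belongs to $N_+$.
\end{Lem}
\begin{proof}
Let $y\in U_\be(K,\tau)$. By Lemma~\ref{conj}, $[y,E_+]\le E_+(\tau)$. By Lemma~\ref{transfer}, $y$ centralises modulo $N_+$ all $U_\ga(\sigma_+)$ with $\ga\notin\mathbb Q\be$. By Lemmas~\ref{grp} and~\ref{elim}, it centralises $E_+(\sigma)/N_+$. Passing to the normal closure, and using symmetry, we get
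\[ [E_+(\sigma),E(K,\tau)]\le N_+,\qquad[E(K,\sigma),E_+(\tau)]\le N_+ . \]
Lemma~\ref{conj} also gives $E(B,\sigma)=E_+(\sigma)E(K,\sigma)$, and likewise for $\tau$. Therefore
\[ [E(B,\sigma),E(B,\tau)]=N_+\cdot[E(K,\sigma),E(K,\tau)]. \]
Setting $X=0$ kills the first factor and is the identity on the second.
\end{proof}

\section{Localisation and patching}

Fix levels $\sigma,\tau$ in $R$. For an $R$-algebra $R'$ write $N(R')=[E(R',\sigma),E(R',\tau)]$.

\begin{The}\label{T4}
{\rm(a)} Let $w\in G(R[T])$ and $w(0)=1$. If the image of $w$ lies in $N(R_\mm[T])$ for every maximal ideal $\mm$, then $w(1)\in N(R)$.

{\rm(b)} Let $g\in G_\ad(R)$. If $[g,E(R_\mm[T],\sigma)]\le N(R_\mm[T])$ for every maximal ideal $\mm$, then $[g,E(R,\sigma)]\le N(R)$.
\end{The}
\begin{proof}
(a) The elements $s\in R$ such that $w(r+sr')w(r)^{-1}\in N(R)$ for all $r,r'\in R$ form an ideal. It suffices to show that this ideal lies in no maximal ideal $\mm$.

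Put $A=R_\mm$, $K=A[Y,Z]$ and $v(X)=w(Y+XZ)w(Y)^{-1}$. By Lemma~\ref{kernel}, the image of $v$ in $G(B)$ lies in $N_+$. Apply Lemma~\ref{elim} with $W=W_P$. It expresses this image as a product of commutators, and their inverses, whose arguments are products of conjugates of elements of $U_{P^\pm}(\sigma_+)$ and of $U_{P^\pm}(\tau_+)$ respectively. The conjugating elements are products of elements of $U_{P^\pm}(I)$.

Only finitely many letters occur in this expression. Substitute $X\mapsto X^n$ so that all exponents of $X$ become even integers. Then substitute $X\mapsto sX$, where $s\in R\setminus\mm$ is a suitable square. The coordinates of the letters have no constant term, so this clears their denominators. Each letter is now the image of an element of $U_{P^\pm}(R[X,Y,Z])$ that has the required level and is trivial at $X=0$.

We obtain $v'\in N(R[X,Y,Z])$ with $v'(0)=1$, whose image over $R_\mm$ is that of $v(s^nX^n)$. Since $G$ is affine and finitely presented, and the two elements agree at $X=0$, they become equal after a further substitution $X\mapsto s'X$ with $s'\notin\mm$. Setting $X=1$, $Y=r$, $Z=r'$ shows that our ideal contains $(ss')^n$.

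(b) Every element of $E(R,\sigma)$ equals $c(1)$ for some $c\in E(R[T],\sigma)$ with $c(0)=1$. Indeed, in each generator of level $\sigma$ multiply the coordinates by $T^2$. Apply (a) to $w=[g,c]$.
\end{proof}

\section{Mixed commutator formula}

In this section $\sigma=\ma$, $\tau=\mb$ and $N=N(R)$. In each formula of Theorem~\ref{T1} the inclusion $\supseteq$ is obvious.

\begin{proof}[Proof of Theorem~$\ref{T1}$, sufficiency]
Let $g\in G_\ad(R,\mb)$. If $\Phi=C_l$, assume that $g$ has a multiplier $\mu=m^*m$ with $(\mu-1)\ma\subseteq\ma\circ\mb$. We check the hypothesis of Theorem~\ref{T4}(b), with $A=R_\mm$ and $A'=A[T]$.

If $\mb\not\subseteq\mm$, use Lemma~\ref{abs}. If $\mb\subseteq\mm$ and $\Phi\ne C_l$, use Lemma~\ref{loc}(b). Let $\mb\subseteq\mm$ and $\Phi=C_l$, and put $\md=(\mu-1)A$. Modulo $\md$ the element $m$ is symplectic, so Lemma~\ref{loc}(a) applies. By Lemma~\ref{symp}, the extra factor $E(A',\ma\md A')$ lies in $N(A')$.

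Thus $[g,E(R,\ma)]\le N$. This proves (a) and the sufficiency in (b). It also proves (c), since elements of $G(R,\mb)$ have multiplier $1$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T1}$, necessity]
Let $\Phi=C_l$, and suppose that \eqref{F} holds in the original, not necessarily simply connected, group. Let $\mu=m^*m$ be a multiplier of an element $g$ of its full congruence subgroup. In the simply connected group this gives $[g,E(R,\ma)]\le\mu_2(R)N$, where $\mu_2$ is the centre.

We may assume that $P$ has constant type. Choose a faithfully flat $R$-algebra $R'$ over which $G$ becomes $\Sp_{2l}$ and $P$ becomes standard. It suffices to prove that $(\mu-1)\ma$ vanishes in $R'/(\ma\circ\mb)R'$, and we compute in this ring.

Write the symplectic form as $f(u,v)-f(v,u)$, where $f(u,v)=\sum_{i>0}u_iv_{-i}$, and put $q(v)=f(v,v)$. The form $f(mu,mv)-\mu f(u,v)$ is symmetric and vanishes modulo $\mb$. So $q_m=q\circ m-\mu q$ is a sum of terms $bv_i^2$ and $2bv_iv_j$ with $b\in\mb R'$. Since $\ma_2\mb=0$, it is invariant under all matrices congruent to $1$ modulo $\ma$. Symmetrically, for $x\in G(R,\ma)$ the form $q_x=q\circ x-q$ is invariant under $m$. Therefore
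\begin{equation}\label{qq}
q\circ mx=\mu q+\mu q_x+q_m,\qquad q\circ xm=\mu q+q_x+q_m .
\end{equation}
The same computation for elements of $G(R,\mb)$, with $\mu=1$, shows that $N$ preserves $q$. So does $\mu_2(R)$. For $x\in E(R,\ma)$ we have $mx=[g,x]xm$, so \eqref{qq} gives $(\mu-1)q_x=0$.

The subgroup of $U_P$ belonging to the highest relative root of $P$ is the vector group of a projective $R$-module $V$. Over $R'$ it consists of the maps $v_i\mapsto v_i+\sum_js_{ij}v_{-j}$, $1\le i,j\le d$, where $s$ is a symmetric matrix and $d\ge1$. For such a map, $q_x=\sum s_{ij}v_{-i}v_{-j}$. Taking $x$ in $\ma V$, we get $(\mu-1)as_{11}=0$ for all $a\in\ma$ and $s\in V$. These entries $s_{11}$ generate the unit ideal of $R'$, so $(\mu-1)\ma=0$.
\end{proof}

\begin{Cor}
In $\Sp_{2l}(R)$, $l\ge2$, formula \eqref{F} holds for all $\ma,\mb$ if and only if $(t^2+2t)\mm R_\mm=0$ for every maximal ideal $\mm\ni2$ and all $t\in\mm$. In $\Sp_{2l}(\mathbb Z)$ it fails for $\ma=2\mathbb Z$, $\mb=8\mathbb Z$.
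\end{Cor}
\begin{proof}
The multipliers are exactly the squares $\e^2\in1+\mb$, because the scalar matrix $\e$ is elementary over $R/\mb$ and so lifts to $E(R)$. Thus \eqref{F} holds for all ideals if and only if $ad\in aR\circ dR=ad\,(2,a,d)$ for all $a,\e\in R$, where $d=\e^2-1$. By Nakayama's lemma this means that $ad=0$ in $R_\mm$ whenever $2,a,d\in\mm$. Now put $t=\e-1$. In the example, $\e=3$ gives $(\mu-1)\ma=16\mathbb Z$, while $\ma\circ\mb=32\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T2}$]
Let $g\in C(R,\mb)$ have multiplier $\mu=m^*m$, and put $\nu=\mu^2-\mu$. We claim that for $a\in\ma$,
\begin{equation}\label{act}
{}^gx_{2e_1}(a)\equiv x_{2e_1}(a+\nu a),\qquad{}^gx_{e_1-e_2}(a)\equiv x_{e_1-e_2}(a)\pmod N .
\end{equation}
By Theorem~\ref{T4}(a) it suffices to check this over $R_\mm[T]$, with $aT$ in place of $a$. If $\mb\not\subseteq\mm$, use Lemma~\ref{abs} and \eqref{cc}. If $\mb\subseteq\mm$, then $m=e\cdot\diag(\mu,\dots,\mu,1,\dots,1)$ with $e\in G(R_\mm,\mb)=E(R_\mm,\mb)$. The diagonal factor fixes $x_{e_1-e_2}(aT)$ and takes $x_{2e_1}(aT)$ to $x_{2e_1}(\mu aT)$. Since $1+\nu-\mu=(\mu-1)^2\in\mb_2$, Lemma~\ref{symp} proves the claim.

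Theorem~\ref{T1} for the ideals $R,\mb$ gives $[g,E(R)]\le E(R,\mb)$. So \eqref{act} and Lemma~\ref{grp} yield $[g,E(R,\ma)]\le N\,E(R,\ma\mb^*)$. Conversely, $[E(R,\ma),C(R,\mb)]$ is normalised by $E(R)$ and contains $x_{2e_1}(\ma\mb^*)$ by \eqref{act}. Hence it contains all long root elements of level $\ma\mb^*$. It contains the short ones too, as $[x_{2e_2}(t),x_{e_1-e_2}(1)]=x_{e_1+e_2}(\pm t)x_{2e_1}(\pm t)$.
\end{proof}

\section{Admissible pairs}

Part (a) of Theorem~\ref{T3} is immediate from Theorem~\ref{T4}(b). Part (b) follows from (a) and the next lemma.

\begin{Lem}
If $\Phi=F_4$ or $G_2$, then $C(R,\tau)\le\widehat E(R,\tau)$.
\end{Lem}
\begin{proof}
Let $\tau=(\mb,\md)$ and $g\in C(R,\tau)$. The centre of $G$ is trivial, so $g\in G(R,\mb)$ by (E3). Pass to $A=R_\mm$. We retain only that $g\in G(A,\mb)$ and $[g,x_\al(1)]\in E(A,\tau)$ for all $\al$.

Recall that $G(A,\mq)=E(A,\mq)$ for every ideal $\mq$ of $A$. So we may factor out $\md$, and then $p\mb=0$ and $b^p=0$ for $b\in\mb$. If $\mb=A$, there is nothing to prove; assume $\mb\subseteq\mm$. The maps $A\leftarrow A\ltimes\mb\to(A/pA)\ltimes\mb$ are bijective on $\mb$. They identify the groups $G(\,\cdot\,,\mb)$ and $E(\,\cdot\,,\tau)$ over the three rings, together with the action of the $x_\al(1)$. Hence we may assume $pA=0$.

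Let $\pi\colon G_{\mathbb F_p}\to G_{\mathbb F_p}$ be the special isogeny \cite[\S~10]{Stb}. It takes $x_\al(t)$ to $x_{\al'}(\pm t)$ for long $\al$, and to $x_{\al'}(\pm t^p)$ for short $\al$. Here $\al\mapsto\al'$ permutes the roots and preserves the set of simple roots. Clearly $\pi$ kills $E(A,\tau)$. Conversely, by the uniqueness in (L2), an element of $G(A,\mb)$ killed by $\pi$ is a product of elements $x_\al(b)$ and $h_\al(1+b)$ with $\al$ short and $b\in\mb$. All of these lie in $E(A,\tau)$. So it remains to show that $\pi(g)=1$.

The element $\pi(g)\in G(A,\mb)$ commutes with all $x_\al(1)$, hence with $G(\mathbb F_p)$. In a faithful representation, the entries of $\pi(g)-1$ generate a nilpotent $\mathbb F_p$-algebra $J\subseteq\mb$. If $\pi(g)\ne1$, its leading term is a non-zero $G(\mathbb F_p)$-invariant vector of $\mg_{\mathbb F_p}\otimes J^i/J^{i+1}$ for some $i$. But $\mg_{\mathbb F_p}$ has two composition factors, both of dimension $26$ for $F_4$ and $7$ for $G_2$. Their highest weights are restricted, so they stay irreducible for $G(\mathbb F_p)$ \cite[\S~13]{Stb}. Hence there is no such vector.
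\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T3}${\rm(c)}]
For $C_l$ take $R=\mathbb Z$, $\sigma=(2\mathbb Z,2\mathbb Z)$ and $\tau=(8\mathbb Z,8\mathbb Z)$. Theorem~\ref{T1} for the ideals $\mathbb Z,8\mathbb Z$ shows that $C(\mathbb Z,8\mathbb Z)\le C(\mathbb Z,\tau)$. The multiplier $9$ occurs in both isogeny types, so the equality fails by Theorem~\ref{T1}(b).

For $B_l$ take $R=\mathbb F_2[a,t]/(a^2,t^4)$, $\sigma=(aR,0)$ and $\tau=(t^2R,0)$. The element $h=\prod_ih_{e_i}(1+t)$ centralises the long root subgroups, and $[h,x_{\pm e_i}(r)]=x_{\pm e_i}(t^2r)$. So $h\in C(R,\tau)$, and $[h,x_{e_1}(a)]=x_{e_1}(at^2)$ is non-trivial in $\SO_{2l+1}(R)$.

On the other hand, the images of $E(R,\sigma)$ and $E(R,\tau)$ lie in the kernel of the special isogeny $\SO_{2l+1}\to\Sp_{2l}$. This kernel consists of maps $v\mapsto v+\lambda(v)v_0$ with $\lambda(v_0)=0$, where $v_0$ spans the radical of the bilinear form, so it is commutative. Thus $[E(R,\sigma),E(R,\tau)]$ has trivial image in $\SO_{2l+1}(R)$.
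\end{proof}

\section{Where next?}

Theorem~\ref{T1} decides when \eqref{F} holds. We have computed the defect only for ideals in Chevalley groups.

\begin{prob}
Find analogues of Theorem~\ref{T2} for non-split groups of type $C_l$, and for admissible pairs in types $B_l$ and $C_l$.
\end{prob}

Voronetsky has defined elementary subgroups of groups that are isotropic only locally; see \cite{Vo} and the references there. The parabolic subgroup $P$ over $R$ enters our proofs mainly in \S~7, and we have not treated this wider setting.

\begin{prob}
Extend Theorems~\ref{T1} and~\ref{T4} to groups of local isotropic rank $\ge2$ that have no proper parabolic subgroup over $R$.
\end{prob}

\end{document}
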